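\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref,geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\newcommand{\dD}{\mathbb{D}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dL}{\mathbb{L}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Var}{\mathrm{Var}}

\title{The Kipnis--Varadhan theorem without positive recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

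\begin{document}

\begin{abstract}
We extend the central limit theorem of Kipnis and Varadhan, and its
non-reversible version due to Cattiaux, Chafa\"{\i} and Guillin, to recurrent
Markov processes whose invariant measure may be infinite. In the
normalization, time is replaced by a positive integrable additive functional
$A_t$. For every recurrent reversible process, the Kipnis--Varadhan condition
on $f\in\dL^2$ is necessary and sufficient for $A_t^{-1/2}\int_0^tf(X_s)\,ds$
to be asymptotically Gaussian. The convergence is functional, and the limit is
independent of $A$. Neither Harris recurrence nor regular variation is
assumed. Without reversibility, the condition remains sufficient for all
strongly mixing processes and for all Harris recurrent processes. In contrast
with the classical theory, the strong sector condition is not enough.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

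\section{Introduction}

Consider a recurrent Markov process $(X_t)_{t\geq0}$ with a $\sigma$-finite
invariant measure $\mu$, and write $S_t=S_t(f)=\int_0^tf(X_s)\,ds$. Fix $g>0$
with $\mu(g)=1$, and call $A_t=S_t(g)$ the \emph{clock}. Hopf's ratio ergodic
theorem states that, for every $f\in\dL^1(\mu)$,
\begin{equation}\label{eq:hopf}
  \frac{S_t(f)}{A_t}\underset{t\to\infty}{\longrightarrow}\mu(f)
  \qquad\dP_\mu\text{-almost everywhere}.
\end{equation}
Let $L$ be the generator of the process. A function $f\in\dL^2(\mu)$ satisfies
the \emph{Kipnis--Varadhan condition} if, for some finite constant $c$,
\begin{equation}\label{eq:KV}\tag{KV}
  \mu(f\phi)^2\leq c^2\,\mu(-\phi L\phi)\qquad\text{for all }\phi\in\dD(L).
\end{equation}
Suppose for a moment that $\mu$ is a probability measure, so that we can take
$A_t=t$. Kipnis and Varadhan \cite{KV} proved that \eqref{eq:KV} implies the
invariance principle when the process is reversible. Cattiaux, Chafa\"{\i} and
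Guillin gave a new proof \cite[Section 3.1]{CCG} and a non-reversible version
\cite[Section 4.3]{CCG}: if the process is strongly mixing, if \eqref{eq:KV}
holds and if $\liminf\Var_\mu(S_t)/t>0$, then $S_t/\sqrt{\Var_\mu(S_t)}$ is
asymptotically standard normal.

Condition \eqref{eq:KV} is preserved by time changes, while positive
recurrence is not. It is therefore natural to ask whether, for a process which
is merely recurrent, \eqref{eq:KV} implies
\begin{equation}\label{eq:CLT}\tag{CLT}
  \frac{S_t}{\sqrt{A_t}}
  \underset{t\to\infty}{\overset{\text{law}}{\longrightarrow}}\cN(0,\sigma^2).
\end{equation}
Martingale approximation does not settle this. It compares $S_t$ with a
Brownian motion evaluated at $A_t$. But $A_t$ now remains random at first
order, it may have no limit law under any normalization, and it could depend
on that Brownian motion. We prove the following.
\begin{itemize}
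\item For every recurrent reversible process, \eqref{eq:KV} is
  \emph{equivalent} to \eqref{eq:CLT}, and even to the tightness of
  $S_t/\sqrt{A_t}$. The convergence then holds in path space, with asymptotic
  independence from the clock (Theorem \ref{th:rev}).
\item Without reversibility, \eqref{eq:KV} gives the same conclusion under a
  mixing assumption satisfied by all strongly mixing processes and by all
  Harris recurrent processes, positive or null (Theorem \ref{th:mix}). This
  contains the non-reversible theorem of \cite{CCG}.
\item There is a smooth recurrent diffusion satisfying the strong sector
  condition for which \eqref{eq:KV} does not imply \eqref{eq:CLT} (Theorem
  \ref{th:sector}).
\end{itemize}
The first two results also add to the positive recurrent theory: they imply
that the central limit theorem holds at the entrance times of arbitrary rare
sets (Corollary \ref{co:hit}).

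The extensions of \cite{KV} that we know of require a finite invariant
measure. They include the sector conditions \cite{Var,KLO,HTV}, the results of
Chen \cite{Ch1} on Harris chains, and those of Peligrad \cite{Pel} on chains
with a trivial two-sided tail. Recently Brown, Rosenthal and Zhou \cite{BRZ}
characterized the central limit theorem for ergodic Harris chains, and deduced
that \eqref{eq:KV} is necessary for the reversible ones. For null recurrent
processes, the first order theory goes back to Darling and Kac \cite{DK}. The
second order theory, where the limit is a Brownian motion run with an
independent Mittag-Leffler clock, is developed in \cite{Kes,KK,Ch3,HL}, and in
\cite{Tho} for dynamical systems. It relies on regeneration, or on a similar
structure, together with regular variation. Without regular variation, the
order of magnitude of integrable additive functionals of Harris processes is
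known \cite{Ch2,LL}. To our knowledge, \eqref{eq:CLT} in this generality is
new even for Harris processes.

We use three ideas from earlier work. The forward-backward martingale
decomposition comes from \cite{LZ,Wu} and is also the tool of \cite{CCG}. The
ground state transform is classical. Characteristic functions at an
independent memoryless time are used in \cite{BRZ} to exploit tightness. The
main new points are two proofs of independence from the clock. One rests on a
perturbation bound which is uniform in time (Proposition \ref{pr:stab}), the
other on a monotonicity argument (Section \ref{ss:indep}).

\textbf{Outline.} Section \ref{se:frame} defines the functional form of
\eqref{eq:CLT} and locates the order of magnitude of the clock. Sections
\ref{se:rev} and \ref{se:mix} treat the reversible and non-reversible cases.
Section \ref{se:ex} contains consequences, the counterexample and examples.
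Section \ref{se:out} deals with a fixed starting point.

\section{The framework}\label{se:frame}

Throughout, $X$ is a right Markov process with infinite lifetime on a Lusin
space $E$, for instance a non-explosive diffusion on $\dR^d$. Jumps are
allowed. The measure $\mu\neq0$ is $\sigma$-finite and invariant. The
semigroup $(P_t)$ is strongly continuous on $\dL^2(\mu)$, with generator
$(L,\dD(L))$ and resolvent $R_\la=(\la-L)^{-1}$. We put
$\cE(\phi)=\mu(-\phi L\phi)$, and we denote by $\|f\|_{-1}$ the best constant
$c$ in \eqref{eq:KV}. The process is \emph{reversible} if $L$ is self-adjoint.

We always assume that $X$ is \emph{recurrent}, in the sense that
\begin{equation}\label{eq:rec}
  \mu(D)>0\quad\Longrightarrow\quad
  \int_0^\infty\mathbf 1_D(X_s)\,ds=\infty\quad\dP_\mu\text{-a.e.}
\end{equation}
In other words, the shift is conservative and ergodic for $\dP_\mu$. Hence
bounded invariant functions are a.e.\ constant and \eqref{eq:hopf} holds, see
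\cite{Aar}. For finite $\mu$, \eqref{eq:rec} is just ergodicity. \emph{Harris
recurrence} is the stronger requirement that \eqref{eq:rec} hold under every
$\dP_x$.

A \emph{clock function} is a Borel function $g>0$ with $\mu(g)=1$. We set
$\pi=g\mu$ and $A_t=S_t(g)$, and we let $\tau$ be the inverse of $A$. The
process $(X_{\tau(a)})_{a\geq0}$ is stationary under $\dP_\pi$. For $p>0$,
$t>0$ and $\bt=(t_1,\dots,t_k)$ with $0=t_0\leq t_1\leq\dots\leq t_k=t$, let
\begin{gather*}
  \beta^p(r)=\sqrt p\,S_{\tau(r/p)}\quad(r\geq0),\qquad
  W_t(r)=\frac{S_{\tau(rA_t)}}{\sqrt{A_t}}\quad(0\leq r\leq1),\\
  C_\bt=\Big(\log A_t,\frac{A_{t_1}}{A_t},\dots,\frac{A_{t_k}}{A_t}\Big).
\end{gather*}
Note that
\begin{equation}\label{eq:scal}
  \frac{S_s}{\sqrt{A_t}}=W_t\Big(\frac{A_s}{A_t}\Big)\quad(s\leq t),
  \qquad
  W_t(r)=\frac{\beta^p(r\,pA_t)}{\sqrt{pA_t}}.
\end{equation}
Below, $B$ is a standard Brownian motion independent of $X$, and
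$\mathcal C[0,1]$ carries the uniform norm.

\begin{definition}[Functional CLT with random normalization]
We say that \eqref{eq:FCLT} holds with variance $\sigma^2\geq0$ if, for every
$k$ and every bounded Lipschitz function $F$ on
$\mathcal C[0,1]\times\dR^{k+1}$,
\begin{equation}\label{eq:FCLT}\tag{FCLT}
  \lim_{t\to\infty}\ \sup_{t_1\leq\dots\leq t_k=t}\ \int
  \big|\dE_xF(W_t,C_\bt)-\dE_xF(\sigma B,C_\bt)\big|\,\pi(dx)=0.
\end{equation}
\end{definition}

This implies \eqref{eq:CLT} under $\dP_\nu$ for every probability
$\nu\ll\mu$. If $\mu$ is a probability and $g=1$, it is the usual invariance
principle, in probability with respect to the starting point.

\begin{lemma}[Choice of the clock]\label{le:clock}
Neither \eqref{eq:FCLT} nor the value of $\sigma^2$ depends on $g$.
\end{lemma}

\begin{proof}
Assume \eqref{eq:FCLT} for $g$, and use primes for another clock function. By
\eqref{eq:hopf}, almost everywhere $A'_t/A_t\to1$, hence
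$\sup_{s\leq t}|A'_s/A'_t-A_s/A_t|\to0$. Since $W_t$ converges in law in
$\mathcal C[0,1]$, \eqref{eq:scal} shows that
$\|W'_t-W_t\|_\infty+\sup_\bt|C'_\bt-C_\bt|\to0$ in $\dP_\pi$-probability.
Finally $\pi$ and $\pi'$ are equivalent.
\end{proof}

We do not assume that the clock has a deterministic order of magnitude. It
always has one once the starting point is given.

\begin{lemma}[Scale of the clock]\label{le:scale}
For each $t>0$ there is a measurable map $\hat p_t:E\to2^{\dZ}$ such that
$\int\dE_x|\log(\hat p_t(x)A_t)|\,\pi(dx)\leq7$.
\end{lemma}

\begin{proof}
Consider the probability $\mathbb Q=g(X_t)\,\dP_\mu$, and put $A^-=A_t$ and
$A^+=A_{2t}-A_t$. By stationarity,
\begin{align*}
  \dE_{\mathbb Q}\sqrt{A^-/A^+}
  &=\frac1t\,\dE_\mu\int_t^{2t}
    \Big(\frac{A_s-A_{s-t}}{A_{s+t}-A_s}\Big)^{1/2}dA_s
  \leq\frac1t\,\dE_\mu\int_t^{2t}
    \Big(\frac{A_{2t}}{A_{2t}-A_s}\Big)^{1/2}dA_s\\
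  &=\frac2t\,\dE_\mu\sqrt{A_{2t}(A_{2t}-A_t)}\leq2\sqrt2,
\end{align*}
because $\dE_\mu A_s=s$. The same bound holds for $\sqrt{A^+/A^-}$: use
$A_{s+t}-A_s\leq A_{3t}-A_t$ and $A_s-A_{s-t}\geq A_s-A_t$. As
$|\log y|\leq y^{1/2}+y^{-1/2}$, we get
$\dE_{\mathbb Q}|\log A^+-\log A^-|\leq6$. The Markov property at time $t$ now
gives $\int\inf_{a\in\dR}\dE_x|\log A_t-a|\,\pi(dx)\leq6$. Restricting $a$ to
$\dZ\log2$ costs less than $1$.
\end{proof}

\section{Reversible processes}\label{se:rev}

In this section $X$ is reversible. By the spectral theorem,
$\|f\|_{-1}^2=2\int_0^\infty\|P_sf\|_{\dL^2(\mu)}^2\,ds$.

\begin{theorem}[Kipnis--Varadhan theorem for recurrent processes]\label{th:rev}
Let $X$ be recurrent and reversible, and let $f\in\dL^2(\mu)$. The following
are equivalent:
\begin{enumerate}
\item $f$ satisfies \eqref{eq:KV};
\item \eqref{eq:FCLT} holds for some $\sigma^2$;
\item the family $(S_t/\sqrt{A_t})_{t\geq1}$ is tight under $\dP_\pi$.
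\end{enumerate}
In this case $\sigma^2=2\|f\|_{-1}^2$.
\end{theorem}

Clearly (2) implies (3). The two other implications are proved in Sections
\ref{ss:suff} and \ref{ss:nec}.

\subsection{A maximal inequality with random normalization}

\begin{lemma}\label{le:max}
If $f$ satisfies \eqref{eq:KV}, then $\dE_\pi\|W_t\|_\infty\leq24\|f\|_{-1}$
for all $t>0$.
\end{lemma}

\begin{proof}
Let $S_t^*=\sup_{s\leq t}|S_s|$. We first recall why
$\dE_\mu(S_t^*)^2\leq18t\|f\|_{-1}^2$. If $f=-Lu$, then
$M_s=u(X_s)-u(X_0)+S_s$ is a martingale with
$\dE_\mu M_t^2=2t\cE(u)=2t\|f\|_{-1}^2$. Let $\check M$ be the same functional
of the path reversed at time $t$. Then
$2S_s=M_s+\check M_t-\check M_{t-s}$, and Doob's inequality gives the bound.
It extends to general $f$, since $-LR_\la f\to f$ both in $\dL^2(\mu)$ and for
$\|\cdot\|_{-1}$ as $\la\to0$.

We now average over the time origin, as in Lemma \ref{le:scale}:
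\begin{align*}
  \dE_\pi\frac{S_t^*}{\sqrt{A_t}}
  &=\frac1t\,\dE_\mu\int_0^t
   \frac{\sup_{s\leq v\leq s+t}|S_v-S_s|}{\sqrt{A_{s+t}-A_s}}\,dA_s
  \leq\frac2t\,\dE_\mu\Big[S_{2t}^*\int_0^t\frac{dA_s}{\sqrt{A_t-A_s}}\Big]\\
  &=\frac4t\,\dE_\mu\big[S_{2t}^*\sqrt{A_t}\big]\leq24\|f\|_{-1}.\qedhere
\end{align*}
\end{proof}

\subsection{Stability under a ground state transform}

We extend $\cE$ to a complex \emph{bilinear} form on
$\dD(\cE)=\dD((-L)^{1/2})$. Let $w\geq0$ be bounded. Let $v\in\dD(L)$ be real,
with $v$ and $Lv$ bounded. Set
\begin{gather*}
  h=1+iv,\qquad V=\frac{iLv}h+w,\qquad
  N(\phi)^2=\cE(\phi,\bar\phi)+\mu(w|\phi|^2),\\
  Q_t\phi(x)=\dE_x\big[e^{-S_t(w)}\phi(X_t)\big],\qquad
  Q'_t\phi(x)=\frac1{h(x)}\,\dE_x\big[e^{-S_t(V)}(h\phi)(X_t)\big].
\end{gather*}
By the spectral theorem, $Q_t$ is a contraction for $N$.

\begin{proposition}[Stability, uniformly in time]\label{pr:stab}
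There is a universal constant $C$ such that, if
$\delta:=\|v\|_\infty\leq1/18$, then for all $t\geq0$ and $\phi\in\dD(\cE)$,
\[
  N(Q'_t\phi-Q_t\phi)\leq C\delta\,N(\phi).
\]
\end{proposition}

\begin{proof}
Write $\Delta\phi=\phi(X_s)-\phi(X_0)$. Recall that $\phi\in\dL^2(\mu)$
belongs to $\dD(\cE)$ if and only if $s^{-1}\dE_\mu|\Delta\phi|^2$ is bounded,
and that $\cE(\phi,\psi)=\lim_{s\to0}(2s)^{-1}\dE_\mu[\Delta\phi\Delta\psi]$.
For bounded $b$ and $\phi,\psi\in\dL^2(\mu)$, expanding the products and using
symmetry gives
\begin{equation}\label{eq:gs}
  \frac{\dE_\mu[\Delta(b\phi)\Delta(b\psi)]}{2s}
  +\mu\Big(b\phi\psi\,\frac{P_sb-b}s\Big)
  =\frac{\dE_\mu[b(X_0)b(X_s)\Delta\phi\Delta\psi]}{2s}.
\end{equation}
The functions $(P_sv-v)/s$ are uniformly bounded and converge to $Lv$ in
$\dL^2(\mu)$. Let $\phi\in\dD(\cE)$. Taking $b=v$ and $\psi=\bar\phi$ shows
that $v\phi\in\dD(\cE)$. Since
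$\phi(X_0)\Delta v=\Delta(v\phi)-v(X_s)\Delta\phi$ and
$|\Delta(1/h)|\leq|\Delta v|$, we also get $\phi/h\in\dD(\cE)$. So
multiplication by $h$ is a bijection of $\dD(\cE)$. Consider the forms
\begin{align*}
  a(\phi,\psi)&=\cE(\phi,\psi)+\mu(w\phi\psi),
  &a_\la(\phi,\psi)&=a(\phi,\psi)+\la\mu(\phi\psi),\\
  a'(\phi,\psi)&=\cE(h\phi,h\psi)+\mu(Vh^2\phi\psi),
  &a'_\la(\phi,\psi)&=a'(\phi,\psi)+\la\mu(h^2\phi\psi),
\end{align*}
and put $N_\la(\phi)^2=N(\phi)^2+|\la|\mu(|\phi|^2)$. Take $b=h$ in
\eqref{eq:gs} and let $s\to0$. Since $|h(x)h(y)-1|\leq3\delta$, we obtain for
every complex $\la$, including $\la=0$,
\begin{equation}\label{eq:close}
  |(a'_\la-a_\la)(\phi,\psi)|\leq3\delta\,N_\la(\phi)N_\la(\psi).
\end{equation}

Let $\Sigma=\{\la\neq0:|\arg\la|\leq3\pi/4\}$. For $\la\in\Sigma$ we have
$|a_\la(\phi,\bar\phi)|\geq N_\la(\phi)^2/3$, and therefore
$|a'_\la(\phi,\bar\phi)|\geq N_\la(\phi)^2/6$. By the Feynman--Kac formula,
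the generator of $Q'$ is $L'=h^{-1}(L-V)h$. The equation $(\la-L')y=\phi$
means that $y\in\dD(\cE)$ and $a'_\la(y,\psi)=\mu(h^2\phi\psi)$ for all
$\psi\in\dD(\cE)$. By the Lax--Milgram lemma, $(\la-L')^{-1}$ exists on
$\Sigma$, with norm at most $12/|\la|$ in $\dL^2(\mu)$. The same is true of
the generator $L-w$ of $Q$. Both semigroups are thus analytic, and
\[
  Q'_t\phi-Q_t\phi=\frac1{2\pi i}\int_{\gamma_t}e^{\la t}\,(z'_\la-z_\la)\,
  \frac{d\la}\la.
\]
Here $\gamma_t$ is the boundary of $\Sigma\cap\{|\la|\geq1/t\}$,
$z'_\la=\la(\la-L')^{-1}\phi-\phi$, and $z_\la$ is defined likewise from
$L-w$.

We have $a_\la(z_\la,\cdot)=-a(\phi,\cdot)$ and
$a'_\la(z'_\la,\cdot)=-a'(\phi,\cdot)$. Hence $N_\la(z_\la)\leq3N(\phi)$ and
\[
  a'_\la(z'_\la-z_\la,\cdot)=(a-a')(\phi,\cdot)+(a_\la-a'_\la)(z_\la,\cdot).
\]
By \eqref{eq:close}, $N_\la(z'_\la-z_\la)\leq72\delta N(\phi)$. It remains to
observe that $\int_{\gamma_t}|e^{\la t}|\,|d\la/\la|$ is finite and does not
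depend on $t$.
\end{proof}

\subsection{Sufficiency of the Kipnis--Varadhan condition}\label{ss:suff}

We prove that (1) implies (2) with $\sigma^2=2\|f\|_{-1}^2$.

\smallskip
\emph{Step 1: reduction.} The functions $u=R_1\psi$, with $\psi$ bounded and
integrable, form a core of $L$. Moreover $\|Lu\|_{-1}^2=\cE(u)$, and
$-LR_\la f\to f$ for $\|\cdot\|_{-1}$. By Lemma \ref{le:max} we may therefore
assume that $f=-Lu=\psi-u$ for such a $u$. Then $u$ and $f$ are bounded and
integrable, and $\sigma^2=2\mu(fu)$. By Lemma \ref{le:clock} we may choose $g$
bounded, with $|f|\leq Cg$.

For $\pi$-a.e.\ $x$, the family $(\beta^p)_{p>0}$ is tight in
$\mathcal C[0,\infty)$ under $\dP_x$. Indeed, fix $a_0$ and let
$I_a=S_{\tau(a)}-S_{\tau(a_0)}$. The paths of $I$ are $C$-Lipschitz, and
Dynkin's formula gives $|\dE_x[I_a-I_b\mid\cF_{\tau(b)}]|\leq2\|u\|_\infty$
for $b\leq a$, where $(\cF_t)$ is the filtration of $X$. Apply
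\[
  I_a^j=j(j-1)\int_{a_0}^aI_b^{j-2}(I_a-I_b)\,dI_b
\]
with $j=2$ and then $j=4$. This gives $\dE_xI_a^4\leq C'(a-a_0)^2$, and
Kolmogorov's criterion applies.

\smallskip
\emph{Step 2: an estimate at each scale.} Fix an integer $m$, a compactly
supported step function $\vartheta:\dR_+\to\dR$, and numbers
\[
  q_1,\dots,q_k\geq q_0:=1+\|\vartheta\|_\infty^2\|fu/g\|_\infty.
\]
Let $J$ be a birth and death process on $\{0,\dots,m^2\}$, independent of $X$
and started at $0$, with birth rate $m$ and death rate $1/m$. Denote its
generator by $\Lambda$ and its reversible probability by $\varrho$, and put
$\theta(j)=\vartheta(j/m)$. The process $\hat X_s=(X_s,J_{pA_s})$ has
generator $\hat L=L+pg\Lambda$ and is reversible for $\mu\otimes\varrho$.

We apply Proposition \ref{pr:stab} to $\hat X$, with
$v(x,j)=\sqrt p\,\theta(j)u(x)$ and $w=q_lpg$, for $1\leq l\leq k$. Since
$\hat Lv=-\sqrt p\,\theta f+p^{3/2}gu\Lambda\theta$, the corresponding
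potentials are
\[
  V_l=-i\sqrt p\,\theta f-p\,\theta^2fu+q_lpg+O(p^{3/2})\,g.
\]
Their real parts are non-negative for small $p$. Define
\[
  e_{p,\bt}(x)=\dE_x\exp\Big(-\sum_l\int_{t_{l-1}}^{t_l}V_l(\hat X_s)\,ds\Big)
  -\dE_x\exp\Big(-p\sum_lq_l(A_{t_l}-A_{t_{l-1}})\Big).
\]
We claim that there are $C$ and $p_0>0$, not depending on $\bt$, such that
\begin{equation}\label{eq:err}
  \|e_{p,\bt}\|_{\dL^2(\pi)}\leq C\sqrt p\qquad\text{for }p\leq p_0.
\end{equation}

Let $\Pi$ and $\Pi'$ be the products over $l$ of the operators
$Q_{t_l-t_{l-1}}$ and $Q'_{t_l-t_{l-1}}$ associated with $q_l$. The $k$ norms
involved are equivalent, uniformly in $p$, to the norm $N$ given by $w=pg$. A
telescopic sum therefore gives $N(\Pi'\phi-\Pi\phi)\leq C\sqrt p\,N(\phi)$.
Take $\phi=(\la+pg-L)^{-1}(pg)$, a function of $x$ only. Then
$0\leq\phi\leq1$ and $N(\phi)^2\leq p\,\pi(\phi)\leq p$. Since
$N\geq\sqrt p\,\|\cdot\|_{\dL^2(\pi\otimes\varrho)}$, we get
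\[
  \|\Pi'\phi-\Pi\phi\|_{\dL^2(\pi\otimes\varrho)}\leq C\sqrt p.
\]
By recurrence $\phi\uparrow1$ a.e.\ as $\la\downarrow0$, so this holds with
$\phi=1$. In $\Pi'1$ the factors $h$ cancel except for
$h(\hat X_t)/h(\hat X_0)=1+O(\sqrt p)$, and the exponential has modulus at
most $1$. As $\varrho(0)>0$, this proves \eqref{eq:err}.

\smallskip
\emph{Step 3: choice of a starting point.} Suppose that \eqref{eq:FCLT} fails.
Then there are $F$, $\ep>0$, vectors $\bt^n$ with last coordinate
$t^n\to\infty$, and sets $E_n$ with $\pi(E_n)\geq\ep$, on which the integrand
in \eqref{eq:FCLT} exceeds $\ep$. Put $p_n=\hat p_{t^n}$. By Lemma
\ref{le:scale}, we may shrink $E_n$ so that
$\dE_x|\log(p_n(x)A_{t^n})|\leq14/\ep$ on $E_n$, while $\pi(E_n)\geq\ep/2$.

Since $A_t\to\infty$, we have $p_n\to0$ in $\pi$-probability. The bound
\eqref{eq:err} is summable over dyadic $p$, so $e_{p_n(x),\bt^n}(x)\to0$ in
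$\pi$-probability too. Along a subsequence these convergences hold a.e.,
simultaneously for all $m$ and all $\vartheta$ and $q$ with rational data.

Since $\pi(\limsup E_n)>0$, we can fix a point $x$ which lies in infinitely
many $E_n$ and outside all the exceptional null sets, including the one in
\eqref{eq:hopf} for the function $fu$. Write $p_n=p_n(x)$ and
$\ell^n_l=p_nA_{t^n_l}$. Along a further subsequence, $x\in E_n$ and, under
$\dP_x$,
\[
  (\beta^{p_n},\ell^n)\overset{\text{law}}{\longrightarrow}(\beta,\ell),
  \qquad\text{with $\beta$ continuous and }0<\ell_k<\infty.
\]

\smallskip
\emph{Step 4: identification of the limit.} By \eqref{eq:hopf},
$pS_{\tau(r/p)}(fu)\to r\sigma^2/2$ as $p\to0$, locally uniformly in $r$,
$\dP_x$-a.s. Change variables by $r=p_nA_s$ in $e_{p_n,\bt^n}(x)$ and
condition on $J$. In the limit we obtain, with $J$ independent of
$(\beta,\ell)$,
\begin{equation}\label{eq:lim}
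  \dE\Big[\cM(\theta\circ J)\,e^{-\sum q_l(\ell_l-\ell_{l-1})}\Big]
  =\dE\Big[e^{-\sum q_l(\ell_l-\ell_{l-1})}\Big],
\end{equation}
where, for a step function $\eta$,
\[
  \cM(\eta)=\exp\Big(i\int_0^{\ell_k}\eta\,d\beta
  +\frac{\sigma^2}2\int_0^{\ell_k}\eta^2\,dr\Big).
\]
The integrands in \eqref{eq:lim} are bounded by $1$. Let $m\to\infty$. On a
bounded time interval, $J$ has no downward jump with probability tending to
one, and $J_r/m\to r$ uniformly. So $\theta\circ J$ takes the same successive
values as $\vartheta$, and its jump times converge to those of $\vartheta$.
Hence \eqref{eq:lim} holds with $\cM(\vartheta)$, for all rational
$q_l\geq q_0$.

Uniqueness of Laplace transforms gives $\dE[\cM(\vartheta)\mid\ell]=1$. This
says that, given $\ell$, the restriction of $\beta$ to $[0,\ell_k]$ has the
law of $\sigma B$. By \eqref{eq:scal} and Brownian scaling, $(W_{t^n},\ell^n)$
converges in law to $(\sigma B,\ell)$, with independent components. Up to a
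translation of its first coordinate, $C_{\bt^n}$ is a fixed continuous
function of $\ell^n$. Since weak convergence is uniform over bounded sets of
Lipschitz functions, this contradicts $x\in E_n$. \qed

\subsection{Necessity of the Kipnis--Varadhan condition}\label{ss:nec}

Assume (3). By \eqref{eq:hopf} we may take $g$ bounded. Let $\chi\geq0$ be
smooth, supported in $[1,4]$, with $\sum_{p\in2^\dZ}\chi(pa)=1$ for all $a>0$.
Let $\zeta$ be an independent exponential time of rate $\la$. For $\theta>0$
and $p\in2^\dZ$, put
\[
  v_p(x)=\dE_x\big[e^{i\theta\sqrt pS_\zeta}\chi(pA_\zeta)\big],\qquad
  w_p(x)=\dE_x\big[e^{i\theta\sqrt pS_\zeta}\chi'(pA_\zeta)\big].
\]
Then $\sum_p|v_p|\leq1$ and $\sum_p|w_p|\leq C_\chi$. Integrate the derivative
of $s\mapsto e^{i\theta\sqrt p(S_\zeta-S_s)}\chi(p(A_\zeta-A_s))$ over
$[0,\zeta]$ and use the Markov property. This gives
$v_p=R_\la(i\theta\sqrt pfv_p+pgw_p)$. Thus $y_p=v_p/\sqrt p$ belongs to
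$\dD(L)$, and
\begin{equation}\label{eq:yp}
  (\la-L)y_p=i\theta fv_p+\sqrt p\,gw_p.
\end{equation}

Let $\cE_\la(\phi,\psi)=\cE(\phi,\psi)+\la\mu(\phi\psi)$. Test \eqref{eq:yp}
against $\bar v_q$, test the conjugate equation for $q$ against $v_p$, and
add. By symmetry of $L$, and since the terms containing $f$ cancel,
\[
  (\sqrt p+\sqrt q)\,\cE_\la(y_p,\bar y_q)
  =\sqrt p\,\pi(w_p\bar v_q)+\sqrt q\,\pi(v_p\bar w_q).
\]
Consequently $\cE_\la(y,\bar y)\leq2C_\chi$ for every finite sum $y=\sum y_p$.

As $\la\to0$ we have $A_\zeta\to\infty$ in probability. So we can choose
finite sets $I_\la\subset2^\dZ$ with $\max I_\la\to0$ and
$\dP_\pi(\sum_{p\in I_\la}\chi(pA_\zeta)=1)\to1$. Put
$v^\la=\sum_{p\in I_\la}v_p$. Summing \eqref{eq:yp} over $I_\la$ and testing
against a real $\phi\in\dD(L)$, we find
\begin{equation}\label{eq:almost}
  \limsup_{\la\to0}\ \theta\,|\mu(f\phi v^\la)|\leq\sqrt{2C_\chi\cE(\phi)}.
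\end{equation}

Let $v$ be a weak-$*$ limit point of $v^\la$ in $\dL^\infty(\mu)$. By
\eqref{eq:yp}, $(\la-L)v^\la\to0$ in $\dL^2(\mu)$. Testing against $R_1\psi$,
with $\psi$ bounded and integrable, gives $R_1v=v$. Hence $v$ is a constant.
Moreover
\[
  |v-1|\leq\limsup_{\la\to0}|\pi(v^\la)-1|
  \leq\limsup_{\la\to0}\dE_\pi\min\big(2,\,2\theta|S_\zeta|/\sqrt{A_\zeta}\big).
\]
By tightness this is at most $1/2$ if $\theta$ is small enough. Then
\eqref{eq:almost} yields \eqref{eq:KV}, and Theorem \ref{th:rev} is proved.
\qed

\section{Non-reversible processes}\label{se:mix}

Let $K\psi(x)=\dE_x\int_0^\infty e^{-A_t}\psi(X_t)\,dA_t$. This is the kernel
of $X$ observed when the clock reaches an independent exponential level. Our
mixing assumption is that, for some bounded clock function $g$, which we fix
in this section,
\begin{equation}\label{eq:M}\tag{M}
  \alpha(m):=\sup_{|\psi|\leq1}\pi\big(|K^m\psi-\pi(\psi)|\big)
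  \underset{m\to\infty}{\longrightarrow}0.
\end{equation}
If $\mu$ is a probability and $X$ is strongly mixing, then \eqref{eq:M} holds
with $g=1$, because $K^m$ is the average of $P_t$ against the Gamma law of
parameter $m$. If $X$ is Harris recurrent, then \eqref{eq:M} holds for every
bounded $g$. Indeed, $K$ is then the resolvent kernel of the Harris process
$X\circ\tau$, so it is Harris recurrent \cite{ADR}, with invariant probability
$\pi$. It is aperiodic because $K(x,\cdot)$ and $K^2(x,\cdot)$ are equivalent.
Hence $K^m(x,\cdot)\to\pi$ in total variation.

\begin{theorem}[Non-reversible version]\label{th:mix}
Let $X$ be recurrent and satisfy \eqref{eq:M}. If $f\in\dL^2(\mu)$ satisfies
\eqref{eq:KV}, then
$\sigma^2=\lim_{a\to\infty}a^{-1}\dE_\pi S_{\tau(a)}^2$ exists,
$\sigma^2\leq2\|f\|_{-1}^2$, and \eqref{eq:FCLT} holds with variance
$\sigma^2$.
\end{theorem}

In the setting of \cite[Section 4.3]{CCG}, this shows that $\Var_\mu(S_t)/t$
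converges and that the invariance principle holds for the uniform topology. No
lower bound on the variance, and no assumption on the symmetrized generator,
is needed.

\subsection{Martingale approximation along the clock}

Let $e_0=0<e_1<\cdots$ be the points of an independent Poisson process of rate
$\kappa>0$. Set
\[
  T_j=\tau(e_j),\qquad Y_j=X_{T_j},\qquad\xi_j=S_{T_j}-S_{T_{j-1}},\qquad
  \nabla\psi=\psi(Y_1)-\psi(Y_0).
\]
Let $\cG_j$ be the $\sigma$-field generated by $T_1,\dots,T_j$ and the path up
to $T_j$. For $\kappa=1$ the chain $Y$ has kernel $K$. We write $\|\cdot\|$
for the norm of $\dL^2(\dP_\pi)$, and $c=\|f\|_{-1}$.

\begin{lemma}\label{le:sample}
We have $\kappa\|\xi_1\|^2\leq2c^2$, and
$\sqrt\kappa\,|\dE_\pi[\xi_1\psi(Y_0)]|\leq3c\,\|\nabla\psi\|$ for all
$\psi\in\dL^2(\pi)$.
\end{lemma}

\begin{proof}
By density we may take $\psi$ bounded and $\mu$-integrable. Let
$V=\kappa g+\la$ with $\la>0$, and $G=(V-L)^{-1}$. Let $\zeta$ be the minimum
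of $T_1$ and of an independent exponential time of rate $\la$. Then
$G\phi(x)=\dE_xS_\zeta(\phi)$ and $G(V\psi)(x)=\dE_x\psi(X_\zeta)$. Invariance
of $\mu$ gives $\mu(VG\phi)=\mu(\phi)$ for $\phi\in\dL^1(\mu)$. Since
$\cE(Gf)\leq\mu(fGf)\leq c\,\cE(Gf)^{1/2}$, the Markov property yields
\[
  \dE_{V\mu}S_\zeta^2=2\mu(fGf)\leq2c^2.
\]
Next let $\phi=G(V\psi)$ and
$d^2=\dE_{V\mu}(\psi(X_\zeta)-\psi(X_0))^2=2\mu(V\psi(\psi-\phi))$. We have
\[
  \cE(\phi)=\mu(V\phi(\psi-\phi))\leq d^2/2,\qquad
  \dE_{V\mu}[S_\zeta\psi(X_\zeta)]=\mu(f\phi).
\]
Therefore $|\dE_{V\mu}[S_\zeta\psi(X_0)]|\leq cd/\sqrt2+\sqrt2\,cd\leq3cd$.

Now let $\la\to0$, and recall that $V\mu=\kappa\pi+\la\mu$. Under $\dP_\pi$,
$S_\zeta$ is bounded in $\dL^2$ and converges to $\xi_1$ in probability. Also
$d^2\to\kappa\|\nabla\psi\|^2$, and
$|\dE_{\la\mu}[S_\zeta\psi(X_0)]|^2\leq2c^2\la\mu(\psi^2)\to0$. Both
assertions follow.
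\end{proof}

\begin{proposition}[Martingale approximation]\label{pr:mart}
Assume \eqref{eq:M} and \eqref{eq:KV}, and take $\kappa=1$. There is a
$(\cG_j)$-martingale $M$ whose increments are stationary, ergodic and square
integrable under $\dP_\pi$, such that for every $R$,
\[
  \sup_{r\leq R}\big|\beta^p(r)-\sqrt p\,M_{\lfloor r/p\rfloor}\big|
  \underset{p\to0}{\longrightarrow}0\quad\text{in probability}.
\]
Moreover $a^{-1}\dE_\pi S_{\tau(a)}^2\to\sigma^2:=\|M_1\|^2$, and
$\sigma^2\leq2c^2$.
\end{proposition}

\begin{proof}
Let first $\kappa$ be arbitrary, and put $b(x)=\dE_x\xi_1$. By Lemma
\ref{le:sample} and the Riesz theorem, there is $\eta_1=\eta(Y_0,Y_1)$ with
$\|\eta_1\|\leq3c/\sqrt\kappa$ and $\pi(b\psi)=\dE_\pi[\eta_1\nabla\psi]$ for
all $\psi$. In other words $b=b_1-b_0$, where
$b_i(Y_i)=\dE_\pi[\eta_1\mid Y_i]$. With $\eta_j=\eta(Y_{j-1},Y_j)$, we get
\begin{equation}\label{eq:fb}
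  \xi_j=\big[\xi_j+\eta_j-(b+b_0)(Y_{j-1})\big]-\big[\eta_j-b_1(Y_j)\big]
  +\big[b_1(Y_{j-1})-b_1(Y_j)\big].
\end{equation}
The three terms are a martingale difference, a reversed martingale difference,
and a square integrable coboundary. Doob's inequality gives
$\dE_\pi\max_{j\leq n}S_{T_j}^2\leq Cc^2n/\kappa$. Taking
$n=\lceil2\kappa a\rceil$ and $\kappa\to\infty$, Fatou's lemma yields
\begin{equation}\label{eq:maxclock}
  \dE_\pi\sup_{s\leq\tau(a)}S_s^2\leq Cc^2a.
\end{equation}

From now on $\kappa=1$. By \eqref{eq:fb} and the invariance principle for
stationary martingale differences \cite{Bil}, the processes
$n^{-1/2}S_{T_{\lfloor nr\rfloor}}$ are tight with continuous limit points,
and $S_{T_n}^2/n$ is uniformly integrable.

Let $u_\ep=(1+\ep-K)^{-1}b$. Then
$\ep\pi(u_\ep^2)+\frac12\|\nabla u_\ep\|^2=\pi(bu_\ep)\leq3c\|\nabla u_\ep\|$.
So $\nabla u_\ep$ is bounded in $\dL^2$, and $\ep u_\ep\to0$. By Mazur's lemma
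there are convex combinations $v_n$ such that $(1-K)v_n\to b$ and
$\nabla v_n\to\gamma(Y_0,Y_1)$ in $\dL^2$. It follows that
\[
  M_j=S_{T_j}+\Gamma_j,\qquad\text{where}\quad
  \Gamma_j=\sum_{i=1}^j\gamma(Y_{i-1},Y_i)=\lim_n\big(v_n(Y_j)-v_n(Y_0)\big),
\]
is a martingale with stationary increments. They are ergodic by \eqref{eq:M}.

Subtract constants so that $v_n$ has median $0$ under $\pi$. For all $m$ and
$R$,
\[
  \tfrac12\pi(v_n>R)-\alpha(m)\leq\dP_\pi\big(v_n(Y_0)\leq0,\ v_n(Y_m)>R\big)
  \leq m^2\|\nabla v_n\|^2/R^2,
\]
and similarly for $-v_n$. So $(v_n)$ is tight, and hence so is $(\Gamma_j)$.
Together with the tightness of the rescaled processes, this gives
$n^{-1/2}\max_{j\leq n}|\Gamma_j|\to0$ in probability.

By \eqref{eq:maxclock}, the oscillations of $S$ on the intervals
$[T_{j-1},T_j]$ form a stationary square integrable sequence. The maximum of
the first $n$ of them is thus $o(\sqrt n)$. Since $e_n/n\to1$, the first
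assertion follows. Uniform integrability gives $\dE_\pi S_{T_n}^2/n\to\sigma^2$,
and \eqref{eq:maxclock} gives
$\|S_{\tau(a)}-S_{T_{\lfloor a\rfloor}}\|^2=O(\sqrt a)$. This proves the second
assertion. For the last one, let $\kappa\to0$ in the first bound of Lemma
\ref{le:sample}.
\end{proof}

\subsection{Independence from the clock}\label{ss:indep}

Fix $q_1,\dots,q_k\geq0$. For $s\geq0$, put
\[
  \psi_s(x)=\dE_x\exp\Big(-p\sum_lq_lA_{(t_l-s)^+}\Big).
\]

\begin{lemma}\label{le:flat}
Under \eqref{eq:M}, $\sup_{s\geq0}|\psi_s-\pi(\psi_s)|\to0$ in $\dL^1(\pi)$ as
$p\to0$, uniformly in $\bt$.
\end{lemma}

\begin{proof}
For all $T$ and $s$ we have $|(A_{T+s}-A_T)-A_s|\leq\|g\|_\infty T$. Taking
$T=T_m$ gives $\pi(|K^m\psi_s-\psi_s|)\leq\dE_\pi\min(1,CpT_m)$. By
\eqref{eq:M}, it follows that
\[
  \ep_p:=\sup_{s,\bt}\pi\big(|\psi_s-\pi(\psi_s)|\big)
  \underset{p\to0}{\longrightarrow}0.
\]
The map $s\mapsto\psi_s(x)$ is continuous, non-decreasing, and equal to $1$ on
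$[t,\infty)$. Cut $[0,t]$ into $d$ intervals on each of which $\pi(\psi_s)$
varies by at most $1/d$. By monotonicity, the $\dL^1(\pi)$ norm of the
supremum is at most $1/d+(d+1)\ep_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mix}]
Let $\vartheta$ be a compactly supported step function, and
\[
  Z=\exp\Big(-p\sum_lq_lA_{t_l}\Big),\qquad
  \cM=\exp\Big(i\int\vartheta\,d\beta^p
  +\frac{\sigma^2}2\int\vartheta^2dr\Big).
\]
We claim that, as $p\to0$ and uniformly in $\bt$,
\begin{equation}\label{eq:orth}
  \dE_x[\cM Z]-\dE_x[Z]\longrightarrow0\quad\text{in }\dL^1(\pi).
\end{equation}
The reason is that the martingale closed by $Z$ has asymptotically bounded
variation.

Take a subdivision $0=r_0<\dots<r_d$ which contains the jumps of $\vartheta$
and covers its support. Let $n_j=\lfloor r_j/p\rfloor$ and
$Z_j=\dE_\pi[Z\mid\cG_{n_j}]$. Define $\cM_j$ as $\cM$, with both integrals
restricted to $[0,r_j]$ and with $\sqrt pM_{\lfloor r/p\rfloor}$ in place of
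$\beta^p(r)$. These variables are uniformly bounded, and $\cM-\cM_d\to0$ in
$\dL^1$ by Proposition \ref{pr:mart}. The central limit theorem for stationary
ergodic martingale differences holds conditionally on the past \cite{DL}, so
$\dE_\pi[\cM_j-\cM_{j-1}\mid\cG_{n_{j-1}}]\to0$ in $\dL^1$. Hence, up to a
term which tends to $0$ in $\dL^1(\pi)$, the difference in \eqref{eq:orth}
equals
\begin{equation}\label{eq:cov}
  \dE_x\sum_{j=1}^d(\cM_j-\cM_{j-1})(Z_j-Z_{j-1}).
\end{equation}

Let $U(s)=\exp(-p\sum_lq_lA_{t_l\wedge s})$. The Markov property gives
$Z_j=U(T_{n_j})\psi_{T_{n_j}}(Y_{n_j})$. Since $Y_{n_j}$ has law $\pi$, Lemma
\ref{le:flat} allows us to replace $Z_j$ by the value at $T_{n_j}$ of
$s\mapsto U(s)\pi(\psi_s)$. This is a product of two monotone functions with
values in $[0,1]$, so its total variation is at most $2$. The $\dL^1(\pi)$
norm of \eqref{eq:cov} is therefore at most
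\[
  2\,\dE_\pi\max_j|\cM_j-\cM_{j-1}|+o(1).
\]
As $p\to0$, this converges to the same expression computed with $\sigma B$.
The latter tends to $0$ with the mesh of the subdivision, which proves
\eqref{eq:orth}.

Now take vectors $\bt^n$ with last coordinate $t^n\to\infty$, and define
numbers $p_n\to0$ by $\dE_\pi\exp(-p_nA_{t^n})=1/2$. By Lemma \ref{le:flat},
$\dE_x\exp(-p_nA_{t^n})\to1/2$ in $\pi$-probability. On the set where
$\dE_x|\log(\hat p_{t^n}(x)A_{t^n})|\leq R$, this expectation is close to $0$
or $1$ as soon as $|\log(p_n/\hat p_{t^n}(x))|$ is large. So Lemma
\ref{le:scale} shows that $\log(p_nA_{t^n})$ is tight under $\dP_\pi$.

Let $\ep_n(x)\in\{-1,1\}$ be the sign of the difference in \eqref{eq:FCLT}.
Consider any limit in law $(\ep,\beta,\ell)$, under $\dP_\pi$, of
$(\ep_n(X_0),\beta^{p_n},(p_nA_{t^n_l})_l)$. Then $0<\ell_k<\infty$. By
\eqref{eq:orth}, $\beta$ has the law of $\sigma B$ and is independent of
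$(\ep,\ell)$. As at the end of Section \ref{ss:suff}, it follows from
\eqref{eq:scal} that
\[
  \dE_\pi\Big[\ep_n(X_0)\big(F(W_{t^n},C_{\bt^n})
  -F(\sigma B,C_{\bt^n})\big)\Big]\longrightarrow0.
\]
This is \eqref{eq:FCLT}.
\end{proof}

\section{Consequences and examples}\label{se:ex}

\subsection{Deterministic normalizations}

Every first order limit theorem now comes with its second order companion.

\begin{corollary}\label{co:det}
Assume \eqref{eq:FCLT}, let $a_t>0$, and work under $\dP_\nu$ with
$\nu\ll\mu$. If $(A_{st}/a_t)_{s\geq0}$ converges to $(\ell_s)_{s\geq0}$ in
the sense of finite dimensional laws, then in the same sense
\[
  \Big(\frac{S_{st}}{\sqrt{a_t}},\frac{A_{st}}{a_t}\Big)_{s\geq0}
  \longrightarrow(\sigma B_{\ell_s},\ell_s)_{s\geq0},
\]
with $B$ independent of $\ell$. Conversely, if $\sigma>0$ and
$S_t/\sqrt{a_t}$ converges in law, then so does $A_t/a_t$.
\end{corollary}

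\begin{proof}
Let $t_l=s_lt$. By \eqref{eq:FCLT}, in every joint limit of $W_{t_k}$, of the
ratios $A_{t_l}/A_{t_k}$ and of $A_{t_k}/a_t\in[0,\infty]$, the first
component is independent of the others. The direct statement follows from
\eqref{eq:scal} and Brownian scaling. For the converse, $A_t/a_t$ is tight
because $\sigma B_1\neq0$ a.s. For each of its limit points $\ell$, the
function $\theta\mapsto\dE e^{-\theta^2\sigma^2\ell/2}$ is the characteristic
function of the limit of $S_t/\sqrt{a_t}$. So the limit point is unique.
\end{proof}

\subsection{Time changes and entrance times}

In this subsection $\mu$ is a probability. Let $0\leq\rho\leq1$ be such that
$a\mapsto\int_0^a\rho(X_s)^{-1}ds$ is a.s.\ finite. Let $A$ be the inverse of
this map, and $X^\rho_t=X_{A_t}$. After removal of a null set of states,
$X^\rho$ is a right process with invariant measure $\mu^\rho=\rho^{-1}\mu$,
and it is reversible if $X$ is; see \cite{Sha,CF} for time changes. It is
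recurrent, and $\rho$ is a clock function for it, with clock $A$. The additive
functional of $X^\rho$ associated with $\rho f$ is $S_{A_t}(f)$. Recall the
\emph{strong sector condition}:
\begin{equation}\label{eq:sector}
  \mu(\psi L\phi)^2\leq C\,\cE(\phi)\,\cE(\psi)\qquad
  \text{for all }\phi,\psi\in\dD(L).
\end{equation}

\begin{lemma}[Invariance under time change]\label{le:tc}
For $f\in\dL^2(\mu)$, the norm $\|\rho f\|_{-1}$ computed for $X^\rho$ equals
$\|f\|_{-1}$. If $X$ satisfies \eqref{eq:sector}, so does $X^\rho$.
\end{lemma}

\begin{proof}
Let $L^\rho$ be the generator of $X^\rho$. Let $\psi\geq0$ with $\psi/\rho$
bounded, and $V_n=\min(n,1/\rho)$. Then $\phi=(1-L^\rho)^{-1}\psi$ is the
bounded limit of $\phi_n=(V_n-L)^{-1}(\psi/\rho)\in\dD(L)$. Since
$\mu(V_n\phi_n)=\mu(\psi/\rho)=\mu(\phi/\rho)$, Scheff\'e's lemma shows that
$L\phi_n\to\rho^{-1}L^\rho\phi$ in $\dL^1(\mu)$. These functions $\phi$ span a
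core of $L^\rho$. So \eqref{eq:KV} and \eqref{eq:sector} pass to $X^\rho$,
with the same constants.

Conversely, for bounded $\psi$, the functions
$\phi_\la=(\la+\rho-L^\rho)^{-1}(\rho\psi)$ converge boundedly to $R_1\psi$ as
$\la\to0$, and
$\mu^\rho(-\phi_\la L^\rho\phi_\la)\leq\mu(\phi_\la(\psi-\phi_\la))
\to\cE(R_1\psi)$. This gives the reverse inequality between the norms.
\end{proof}

For a Borel set $D$, let $H(D)=\inf\{t:S_t(\mathbf 1_D)>0\}$. If $D$ is open,
this is the usual entrance time.

\begin{lemma}[Traps]\label{le:trap}
Let $\chi_n:E\to[0,1]$ be such that the sets $D_n=\{\chi_n=0\}$ decrease and
have positive measure. Let $H'_n\leq H(D_n)$ be random times such that, a.s.,
$H'_n\to\infty$ and $\int_0^{H'_n}\chi_n(X_s)^{-1}ds<\infty$. Then there are
$t_n\to\infty$ and $c_n>0$, smaller than any prescribed positive sequence,
such that for $\rho=\sum c_n\chi_n$,
\[
  \dP_\mu\big(H'_n\leq A_{t_n}\leq H(D_n)+1\big)\longrightarrow1.
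\]
\end{lemma}

\begin{proof}
Start from $c_1\leq1/2$. Given $c_n$, choose $t_n\geq n$, and then
$c_{n+1}\leq c_n/2$, so that with probability at least $1-1/n$,
\[
  \int_0^{H'_n}\frac{ds}{c_n\chi_n(X_s)}\leq t_n
  <\frac1{2c_{n+1}}\int_0^{H(D_n)+1}\mathbf 1_{D_n}(X_s)\,ds.
\]
We have $\rho\geq c_n\chi_n$ everywhere, so $\rho$ is admissible, and
$\rho\leq2c_{n+1}$ on $D_n$. The conclusion follows.
\end{proof}

\begin{corollary}[CLT at entrance times]\label{co:hit}
Let $\mu$ be a probability, and let $X$ be either reversible and ergodic, or
strongly mixing. Let $f$ satisfy \eqref{eq:KV}, and
$\sigma^2=\lim\Var_\mu(S_t)/t$. If $D_n$ are any sets of positive measure such
that $H_n=H(D_n)\to\infty$ in probability, then $S_{H_n}/\sqrt{H_n}$ converges
in law to $\cN(0,\sigma^2)$ under $\dP_\mu$.
\end{corollary}

\begin{proof}
It suffices to treat subsequences along which
$\dP_\mu(H_{n+1}\leq\max(n,H_n))\leq2^{-n}$. Replacing $D_n$ by
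$\bigcup_{m\geq n}D_m$ then changes only finitely many $H_n$, a.s. Apply Lemma
\ref{le:trap} with $\chi_n=1-\mathbf 1_{D_n}$ and $H'_n=H_n$. By Lemma
\ref{le:tc}, Theorem \ref{th:rev} or Theorem \ref{th:mix} applies to $X^\rho$
and $\rho f$, with variance $\sigma^2$. In the mixing case, note that the
kernel $K$ of $X^\rho$ is the resolvent $R_1$ of $X$. With probability tending
to one, $S_{H_n}/\sqrt{A_{t_n}}=W_{t_n}(H_n/A_{t_n})$, and
$H_n/A_{t_n}\to1$ in probability.
\end{proof}

\subsection{The sector condition is not enough}

When $\mu$ is finite, \eqref{eq:sector} can replace reversibility in the
Kipnis--Varadhan theorem \cite{Var,KLO}. This fails for recurrent processes.
In particular, \eqref{eq:M} cannot be removed from Theorem \ref{th:mix}.

\begin{theorem}[A counterexample]\label{th:sector}
There exist a recurrent diffusion on the torus $\dT^3$, with $C^\infty$
coefficients and satisfying \eqref{eq:sector}, and a $C^\infty$ function
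satisfying \eqref{eq:KV}, such that $S_t/\sqrt{A_t}$ converges under $\dP_\pi$
to a non-Gaussian law along a sequence $t_n\to\infty$.
\end{theorem}

\begin{proof}
Write $(v,y)\in\dT\times\dT^2$, where $\dT=\dR/2\pi\dZ$. Let
$\partial=\omega\cdot\nabla_y$ with $\omega=(1,\sqrt2)$. We start from
\[
  L=\partial_v^2+\partial^2+\cos v\,\partial,\qquad f=\cos v.
\]
The Haar probability $\mu$ is invariant, smooth functions form a core, and
$\cE(\phi)=\mu((\partial_v\phi)^2+(\partial\phi)^2)$. In particular $\mu$ is
ergodic. Conditions \eqref{eq:KV} and \eqref{eq:sector} follow from
\[
  \mu(f\phi)=-\mu(\sin v\,\partial_v\phi),\qquad
  \mu(\psi\cos v\,\partial\phi)
  =\mu\big(\sin v\,(\partial\psi\,\partial_v\phi
  -\partial_v\psi\,\partial\phi)\big).
\]
We have $y_t=y_0+\omega Z_t$, where $Z-S$ is a Brownian motion of variance
$2$, independent of $v$. The pair $(S,Z)$ is independent of $y_0$. Since
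$Lf=-f$, its diffusive limit is $(B/\sqrt3+\sqrt{2/3}\,B',\sqrt3\,B)$, with
$B$ and $B'$ independent standard Brownian motions.

Let $\chi_n(y)$ be smooth, with values in $[0,1]$, and vanish exactly on the
closed disc of radius $1/n$ centered at $0$. Let $H_n$ be the hitting time of
this disc by $y_t$. Almost surely the line $y_0+\dR\omega$ avoids $0$ and is
not tangent to the disc, so $H_n\to\infty$ and $H_n=H(D_n)$. Apply Lemma
\ref{le:trap} with $H'_n=(H_n-1)^+$, and with $c_n$ so small that $\rho$ is
$C^\infty$. By Lemma \ref{le:tc}, the diffusion with generator $\rho L$ and
the function $\rho f$ satisfy \eqref{eq:sector} and \eqref{eq:KV}. Since $f$
is bounded, it remains to find the limit law of $S_{H_n}/\sqrt{H_n}$.

For $y_0$ outside the disc, $H_n$ is the exit time of $Z$ from an interval
$(-U_nG_n,(1-U_n)G_n)$ determined by $y_0$, and $G_n\to\infty$. Since $\mu$ is
invariant under the linear flow, $U_n$ is uniform on $(0,1)$ given $G_n$. Let
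$U$ be uniform and independent of $(B,B')$, and let $H$ be the exit time of
$B$ from $(-U,1-U)$. By scaling, the limit law is that of
\[
  \Xi=R/\sqrt3+\sqrt{2/3}\,N,\qquad R=B_H/\sqrt H,
\]
where $N$ is standard normal and independent of $R$.

The hitting time of a level $a$ by $B$ has the law of $a^2/N^2$. So the law of
$R$, and hence that of $\Xi$, is at most $2\,\cN(0,1)$. If the symmetric
variable $\Xi$ were Gaussian, its variance would be at most $1$. On the other
hand, the method of images gives
\[
  \dE\big[H^{-1};B_H=-u\mid U=u\big]
  =\sum_{j\in\dZ}\frac{\operatorname{sign}(u+2j)}{(u+2j)^2}
  \geq\frac1{u^2}-\frac1{(2-u)^2}\geq\frac1{u^2}-1.
\]
Therefore $\dE R^2\geq2\int_0^1(1-u^2)\,du=4/3$, and $\dE\,\Xi^2\geq10/9$.
\end{proof}

\subsection{Examples}

\emph{Reversible diffusions.} Let $L=\Delta-\nabla U\cdot\nabla$ on $\dR^d$,
with $U$ smooth and $\mu=e^{-U}dx$. The process is recurrent as soon as
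$\mu(|x|\leq r)=O(r^2)$, however irregular this growth is. Condition
\eqref{eq:KV} means that $f=e^U\operatorname{div}(e^{-U}b)$ for a vector field
$b\in\dL^2(\mu)$. The Cauchy type measures $(1+|x|^2)^{-\gamma/2}dx$ are
studied in \cite[Section 5]{CCG} for $\gamma>d$. Theorem \ref{th:rev} covers
the whole recurrent range $\gamma\geq d-2$.

\smallskip
\emph{L\'evy processes.} Let $X$ be a recurrent symmetric L\'evy process on
$\dR$ or $\dR^2$, whose exponent $\Psi$ vanishes only at $0$. For
$f\in\dL^2(dx)$, Theorem \ref{th:rev} shows that \eqref{eq:CLT} holds if and
only if $\int|\hat f|^2/\Psi<\infty$. This includes the compound Poisson
process with jumps $\pm1$ and $\pm\sqrt2$, which is not Harris recurrent on
$\dR$. For planar Brownian motion, $A_t/\log t$ has an exponential limit. By
Corollary \ref{co:det}, the Laplace limit law of $S_t/\sqrt{\log t}$, see
\cite{KK}, holds exactly for the non-zero $f\in\dL^2$ such that
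$\int|\hat f(\xi)|^2|\xi|^{-2}d\xi<\infty$.

\smallskip
\emph{Kinetic diffusions.} Let $dx=v\,dt$ and
$dv=\sqrt2\,dB-v\,dt-\nabla U(x)\,dt$, with $U$ smooth and
$\mu=e^{-U(x)-|v|^2/2}dx\,dv$. Test functions form a core \cite{HN}, and
$\cE(\phi)=\mu(|\nabla_v\phi|^2)$. So $f=v\cdot b(x)$ satisfies \eqref{eq:KV}
for every $b\in\dL^2(e^{-U}dx)$. Theorem \ref{th:mix} applies whenever the
process is Harris recurrent, whether or not $e^{-U}$ is integrable. If
$U=|x|^2/2$ and $b$ is constant, then $S_t=b\cdot(x_t-x_0)$. Thus $\sigma$ can
vanish in Theorem \ref{th:mix} although $f\neq0$.

\section{Fluctuations from a given starting point}\label{se:out}

\begin{proposition}\label{pr:out}
Assume \eqref{eq:FCLT}. Let $x\in E$ and $s>0$ be such that
$P_s(x,\cdot)\ll\mu$ and $S_s(|f|+g)<\infty$ $\dP_x$-a.s. Then
$\dE_xF(W_t,C_\bt)-\dE_xF(\sigma B,C_\bt)\to0$ for every bounded Lipschitz
$F$, uniformly in $t_1,\dots,t_{k-1}$. In particular \eqref{eq:CLT} holds
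under $\dP_x$.
\end{proposition}

\begin{proof}
The assertion holds under $\dP_\nu$ with $\nu=P_s(x,\cdot)$. By the Markov
property, it holds under $\dP_x$ for the path shifted by $s$ and the times
$(t_l-s)^+$. Restoring the initial piece of path changes $S$ and $A$ by
quantities which stay bounded, while $A_t\to\infty$. Since the limit of $W_t$
is continuous, the resulting change in $(W_t,C_\bt)$ tends to $0$ in
probability.
\end{proof}

For diffusions with transition densities with respect to $\mu$, and for
locally bounded $f$ and $g$, Theorems \ref{th:rev} and \ref{th:mix} thus give
the limit theorem from every starting point. For singular transition kernels
we obtain convergence in measure with respect to the starting point, as in
\cite{KV}. We do not prove convergence from almost every point in that case.

\end{document}
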